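\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[CR contractions in arbitrary codimension]
{CR manifolds of arbitrary codimension admitting a CR contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the germs of abstract CR manifolds, of any CR dimension and any codimension, that carry a contracting CR diffeomorphism. Each is equivalent to a weighted homogeneous polynomial submanifold of complex space, by an essentially unique map that turns the contraction into a holomorphic polynomial normal form. Kim and Yoccoz proved this for $\cC^\infty$ manifolds of hypersurface type. Our proof needs only smoothness of class $\cC^s$, where $s$ exceeds an explicit number given by the eigenvalues, and this bound is sharp. We also give conditions under which uniform convergence of the iterates implies the hypothesis on the eigenvalues.
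\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Write a real number $s>1$ as $s=k+\alpha$, with $k$ an integer and $0<\alpha\le1$. We set $\cC^s=\cC^{k,\alpha}$ and $\cC^{s-1}=\cC^{k-1,\alpha}$. For an integer $s$, the class $\cC^s$ thus contains the $s$ times continuously differentiable maps. We also allow $s=\infty$.

A \emph{CR manifold of class $\cC^s$} is a $\cC^s$ manifold $M$ with a subbundle $\LL\subset T^\CC M$ of class $\cC^{s-1}$ such that
\begin{itemize}
\item[(i)] $\LL\cap\overline\LL=\{0\}$;
\item[(ii)] $\LL$ is \emph{involutive}: the bracket of two $\cC^1$ sections is a section.
\end{itemize}
Condition (ii) is imposed only when $s>2$. The rank $n$ of $\LL$ is the \emph{CR dimension}, and $d=\dim M-2n$ is the \emph{codimension}. Hypersurface type means $d=1$. The real bundle $H=\re(\LL\oplus\overline\LL)$ carries a complex structure $J$, for which $\LL$ is the bundle of $(0,1)$ vectors. A function is \emph{CR} if $\LL$ annihilates it. A \emph{CR embedding} will mean a CR diffeomorphism onto a generic submanifold of $\CC^{n+d}$.

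A \emph{contraction} at $p$ is a germ of diffeomorphism $f:(M,p)\to(M,p)$ such that all eigenvalues $\lambda_j$ of $df_p$ lie in the open unit disc. It is a \emph{CR contraction} if it preserves $\LL$. We put
$$
\kappa(f)=\frac{\log\min_j|\lambda_j|}{\log\max_j|\lambda_j|}\ \ge 1 .
$$

\subsection{}
Kim and Yoccoz \cite{KY} showed that a $\cC^\infty$ germ of hypersurface type with a CR contraction is a weighted homogeneous polynomial hypersurface. The aim of this article is to remove the restriction on the codimension and to find the smoothness that the conclusion requires. Let $M$ and the CR contraction $f$ be of class $\cC^s$. Our results are the following (see Theorem \ref{main} for the full statement of the first two).
\begin{itemize}
\item[(i)] If $s>\kappa(f)$, then $(M,p)$ has a $\cC^s$ CR embedding onto a germ
$$
\im w=P(z,\bar z,\re w),\qquad (z,w)\in\CC^n\times\CC^d,
$$
where $P$ is a weighted homogeneous polynomial map made of resonant monomials. Nothing is assumed about $n$, $d$, the Levi form or the type.
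\item[(ii)] The embedding conjugates $f$ to a polynomial automorphism in Poincar\'e--Dulac normal form. It is unique up to a resonant polynomial automorphism.
\item[(iii)] For every $\kappa>1$, statement (i) fails when $s=\kappa(f)=\kappa$. No finite smoothness independent of $f$ guarantees even embeddability (\S\ref{sharp}).
\item[(iv)] For a minimal $\cC^\infty$ germ, it suffices that $df_p$ contract $H_p$. For a pseudoconvex hypersurface with a plurisubharmonic peak function at $p$, it suffices that the iterates of $f$ converge to $p$ uniformly near $p$ (\S\S\ref{horizontal}--\ref{attraction}).
\end{itemize}

The proof in \cite{KY} uses a theorem of Catlin to place the hypersurface in a complex manifold, up to a flat error. We work on $M$ itself, with the spectral projections of the operator $f^*$. These projections preserve every linear condition that is closed and invariant. Applied to the $1$-forms annihilating $\LL$, they show that $\LL$ is polynomial. Applied to the CR functions, they produce the embedding.

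The study of a contraction through this operator is not new. The basic estimate goes back to Sternberg \cite{Ste}, and H\"older versions appear in \cite{KR,Kal}. Ornea and Verbitsky \cite{OV} applied Riesz--Schauder theory to holomorphic contractions.

\subsection{Organization of this paper}
Section 2 treats an arbitrary subbundle invariant under a contraction. Section 3 specializes to CR structures and proves (i) and (ii). Section 4 compares the result with earlier work, proves (iii) and (iv), and states what remains open. The facts about $f^*$ that we use are essentially standard, and their proofs are collected in an appendix (Section 5).

\section{Subbundles invariant under a contraction}

\subsection{A contraction}\label{setup}
Let $f$ be a $\cC^s$ contraction of an $m$-dimensional germ $(M,p)$, with $\kappa:=\kappa(f)<s=k+\alpha<\infty$. Let $\rho$ and $\tau=\rho^\kappa$ be the largest and the smallest modulus of an eigenvalue of $df_p$. Fix $r$ with
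$$
\rho<r<1,\qquad r^s<\tau .
$$
Choose a chart in which $p=0$, and a Euclidean norm with $\|df_0\|<r$. Let $B$ be a closed ball about $0$ on which $\|df\|\le r$, so that $f(B)\subset B$. We may shrink $B$ whenever necessary.

Let $X^0$ be the Banach space of complex $\cC^s$ functions on $B$, and $X^1$ that of complex $1$-forms with $\cC^{s-1}$ coefficients. The pull-back $T=f^*$ is a bounded operator on both. Let $X^0_\flat$ consist of the functions whose $k$-jet at $0$ vanishes, and $X^1_\flat$ of the forms whose $(k-1)$-jet at $0$ vanishes.

Put $\ev(u)=du(0)$ for a function and $\ev(\omega)=\omega(0)$ for a form. Then $\ev\circ T=A\circ\ev$, where $A$ is the transpose of $df_0$ acting on complex covectors. We write $E_\sigma$ for the generalized $\sigma$-eigenspace of $A$. A basis of an $A$-invariant subspace is \emph{adapted} if each of its members lies in some $E_\sigma$. Every $A$-invariant subspace has such a basis.

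\subsection{Multipliers}
A function or form $u$ has \emph{multiplier} $\sigma$ if $(T-\sigma)^Nu=0$ for some $N$. In that case $Tu$ has multiplier $\sigma$ and $\bar u$ has multiplier $\bar\sigma$. If $u$ is a function, then $du$ has multiplier $\sigma$, and $u(0)=0$ unless $\sigma=1$.

The multiplier of a product is the product of the multipliers. Indeed, the product of two finite dimensional invariant subspaces is a quotient of their tensor product.

The next lemma is proved in Section 5.

\begin{lem}\label{proj}
Let $X$ be $X^0$ or $X^1$, and let $|\sigma|\ge\tau$. There is a bounded projection $\Pi_\sigma$ of $X$ onto the space of elements with multiplier $\sigma$, such that:
\begin{itemize}
\item[(a)] $\Pi_\sigma$ annihilates $X_\flat$ and every element with a multiplier other than $\sigma$;
\item[(b)] $\Pi_\sigma$ maps every closed $T$-invariant subspace into itself;
\item[(c)] if $\ev(u)\in E_\sigma$, then $\ev(\Pi_\sigma u)=\ev(u)$.
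\end{itemize}
\end{lem}

\subsection{Resonances and normalization of $f$}
Call $x=(x_1,\dots,x_m)$ a \emph{normal system} if each $x_j\in X^0$ has a multiplier $\lambda_j$ and the $dx_j(0)$ form a basis of the complex cotangent space. By Lemma \ref{proj}(c), every adapted basis of that space comes from a normal system. The monomials $x^I$ are linearly independent as germs at $0$, as one sees from their terms of lowest order.

\begin{lem}\label{poly}
Let $x$ be a normal system and let $|\sigma|\ge\tau$. The functions with multiplier $\sigma$ are the linear combinations of the $x^I$ with $\lambda^I=\sigma$. The forms with multiplier $\sigma$ are the linear combinations of the $x^I dx_j$ with $\lambda^I\lambda_j=\sigma$.
\end{lem}

\begin{proof}
The monomial $x^I$ has multiplier $\lambda^I$, and those with $|I|\le k$ give a basis of $X^0/X^0_\flat$. So any $u\in X^0$ is $\sum_{|I|\le k}c_Ix^I$ plus an element of $X^0_\flat$. If $u$ has multiplier $\sigma$, then Lemma \ref{proj}(a) gives
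$$
u=\Pi_\sigma u=\sum_{\lambda^I=\sigma}c_Ix^I .
$$
For forms, use the basis of $X^1/X^1_\flat$ given by the $x^Idx_j$ with $|I|\le k-1$.
\end{proof}

Note that a resonance $\lambda^I=\sigma$ with $|\sigma|\ge\tau$ forces $|I|\le\kappa$.

We can choose a normal system that is permuted by complex conjugation. Its real and imaginary parts then give a $\cC^s$ chart, which we call a \emph{normal chart}. Since $x_j\circ f$ has multiplier $\lambda_j$, the map $f$ is polynomial in this chart. This is Sternberg's normal form.

\begin{rem}\label{smooth}
Suppose that $M$ and $f$ are $\cC^\infty$. The same $r$ and $B$ serve for every finite $s'>s$, so there are normal systems of class $\cC^{s'}$. By Lemma \ref{poly}, every function with a multiplier $\sigma$, $|\sigma|\ge\tau$, is then $\cC^\infty$.
\end{rem}

\subsection{Invariant subbundles}
Let $\LL\subset T^\CC M$ be any subbundle of class $\cC^{s-1}$, and let $\LL^\perp$ be its annihilator, of rank $N$. A function $u$ is a \emph{solution} if $du$ is a section of $\LL^\perp$. The main result of this section does not require $\LL\cap\overline\LL=\{0\}$.

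\begin{thm}\label{bundle}
Assume that $f$ preserves $\LL$. Let $\xi_1,\dots,\xi_N$ be an adapted basis of $\LL^\perp_0$, with $\xi_j\in E_{\sigma_j}$.
\begin{itemize}
\item[(1)] Near $0$, the bundle $\LL^\perp$ is spanned by forms that are polynomial in a normal chart.
\item[(2)] If $\LL$ is involutive or $s\le2$, there are solutions $Z_1,\dots,Z_N$ such that $Z_j$ has multiplier $\sigma_j$ and $dZ_j(0)=\xi_j$.
\item[(3)] In that case, every solution with a multiplier $\sigma$, $|\sigma|\ge\tau$, is a linear combination of the $Z^I$ with $\sigma_1^{I_1}\cdots\sigma_N^{I_N}=\sigma$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{bundle}}
(1) The sections of $\LL^\perp$ form a closed $T$-invariant subspace of $X^1$. Choose a section with value $\xi_j$ at $0$ and apply $\Pi_{\sigma_j}$ to it. By Lemma \ref{proj}, the result is a section $\omega_j$ of $\LL^\perp$ with multiplier $\sigma_j$ and $\omega_j(0)=\xi_j$. These sections span $\LL^\perp$ near $0$. They are polynomial by Lemma \ref{poly}.

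(2) If $s\le2$, then $\kappa<2$. The $\omega_j$ then have constant coefficients in a normal chart, and we take for $Z_j$ their linear primitives.

Let $s>2$. A normal chart is $\cC^2$, so in that chart $\LL$ is involutive, and it is real analytic by (1). By the holomorphic Frobenius theorem, a real analytic involutive subbundle has, near each point, real analytic solutions whose differentials span its annihilator (see \cite[Chapter I]{BCH}). After shrinking $B$, we therefore have solutions $u_j\in X^0$ with $du_j(0)=\xi_j$. The solutions form a closed $T$-invariant subspace of $X^0$. Hence $Z_j=\Pi_{\sigma_j}u_j$ has the required properties.

(3) Complete $Z$ to a normal system $(Z,y)$. By Lemma \ref{poly}, the given solution is $Q(Z,y)$, where $Q$ is a polynomial whose monomials all have multiplier $\sigma$. Near $0$, the forms $dZ_j,dy_l$ are a coframe and the $dZ_j$ span $\LL^\perp$. Thus $(\partial Q/\partial y_l)(Z,y)$ vanishes near $0$ for each $l$. Since the monomials are independent, $Q$ does not involve $y$. \qed

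\section{CR structures admitting a CR contraction}

\subsection{Construction of the embedding}
Now let $\LL$ be a CR structure and $f$ a CR contraction, both of class $\cC^s$ with $s>\kappa(f)$. By Remark \ref{smooth}, we may assume that $s$ is finite.

The space $\LL_0^\perp\cap\overline{\LL_0^\perp}$ has dimension $d$ and is invariant under $A$ and under conjugation. Choose an adapted basis $\theta_1,\dots,\theta_d$ of it that is permuted by conjugation. We write
$$
\theta_l\in E_{\mu_l},\qquad \bar\theta_l=\theta_{l'},\qquad \bar\mu_l=\mu_{l'} .
$$
Complete it to an adapted basis of $\LL_0^\perp$ by covectors $\xi_j\in E_{\nu_j}$, $1\le j\le n$. Since $\LL_0\cap\overline\LL_0=\{0\}$, the covectors $\xi_j,\bar\xi_j,\theta_l$ form a basis of the complex cotangent space.

Theorem \ref{bundle} provides CR functions $z_j$ and $w_l$, with multipliers $\nu_j$ and $\mu_l$ and with differentials $\xi_j$ and $\theta_l$ at $0$. Put
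$$
\psi=(z,w),\qquad u_l=\frac{w_l+\overline{w_{l'}}}{2},\qquad v_l=\frac{w_l-\overline{w_{l'}}}{2i}.
$$
Both $u_l$ and $v_l$ have multiplier $\mu_l$. Moreover $du_l(0)=\theta_l$ and $dv_l(0)=0$. Hence $(z,\bar z,u)$ is a normal system, and Lemma \ref{poly} gives
\begin{equation}\label{ext}
v_l=\sum c_{l,I,I',K}\,z^I\bar z^{I'}u^K .
\end{equation}
The sum runs over the \emph{extended resonances}, that is, over the indices with
$$
\nu^I\bar\nu^{I'}\mu^K=\mu_l,\qquad |I|+|I'|+|K|\ge2 .
$$

\subsection{The contraction in the new coordinates}
Each component of $\psi\circ f$ is a CR function with the same multiplier as the corresponding component of $\psi$. By Theorem \ref{bundle}(3),
$$
\psi\circ f=F\circ\psi ,
$$
where $F$ is a holomorphic polynomial map commuting with the diagonal map $S=\operatorname{diag}(\nu,\mu)$. The linear part $dF_0$ is the matrix of $A|_{\LL_0^\perp}$ in our adapted basis. It is therefore invertible, with semisimple part $S$.

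Give $z_j$ the weight $-\log|\nu_j|$ and $w_l$ the weight $-\log|\mu_l|$. Then $F$ commutes with the associated dilations, and so does its local inverse. A holomorphic germ that commutes with dilations of positive weights is polynomial. Hence $F$ is a polynomial automorphism.

For each pair $l<l'$, we now replace $(w_l,w_{l'})$ by
$$
\Big(\frac{w_l+w_{l'}}{2},\ \frac{w_l-w_{l'}}{2i}\Big).
$$
This change respects the weights. It turns $u$ and $v$ into $\re w$ and $\im w$, and it makes the $w$-block of $S$ real. Equation \eqref{ext} becomes $\im w=P(z,\bar z,\re w)$. Since $(z,\re w)$ is a chart on $M$, the map $\psi$ is a CR embedding onto a neighborhood of $0$ in this graph.

The homogeneity of $P$ and $F$ amounts to finitely many homogeneous linear equations in the weights, with integer coefficients. They have a positive real solution, and hence a positive integer solution.

\subsection{Uniqueness}
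Let $\widetilde\psi$ be another $\cC^s$ CR embedding with $\widetilde\psi(p)=0$ and $\widetilde\psi\circ f=\widetilde F\circ\widetilde\psi$. Assume that $\widetilde F$ is polynomial and commutes with the semisimple part $\widetilde S$ of $d\widetilde F_0$. The eigenvalues of $\widetilde S$ are those of $A|_{\LL_0^\perp}$.

For such an eigenvalue $\sigma$, the polynomials $Q$ with $Q\circ\widetilde S=\sigma Q$ form a finite dimensional space. Composition with $\widetilde F$ preserves this space and is block triangular with respect to the degree, with $\sigma$ as its only eigenvalue. So, in coordinates that diagonalize $\widetilde S$, each component of $\widetilde\psi$ has the corresponding eigenvalue as multiplier.

Theorem \ref{bundle}(3) now gives $\widetilde\psi=G\circ\psi$, with $G$ polynomial and $G\circ S=\widetilde S\circ G$. The differential $dG_0$ is invertible, and $G$ intertwines the two groups of dilations. As before, $G$ is a polynomial automorphism.

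\medskip
We have proved the main theorem.

\begin{thm}\label{main}
Let $(M,p)$ be a germ of CR manifold of class $\cC^s$, with CR dimension $n\ge0$ and codimension $d\ge0$. Let $f$ be a CR contraction of class $\cC^s$ at $p$, and assume that $\kappa(f)<s\le\infty$. Then there is a $\cC^s$ CR embedding $\psi:(M,p)\to(\CC^{n+d},0)$ with the following properties.
\begin{itemize}
\item[(1)] The image is the germ at $0$ of
$$
M_P=\{(z,w)\in\CC^n\times\CC^d:\ \im w=P(z,\bar z,\re w)\},
$$
where $P$ is an $\RR^d$-valued polynomial without constant or linear terms. For suitable positive integer weights of the coordinates, each $P_l$ is homogeneous of the weight of $w_l$.
\item[(2)] $\psi\circ f=F\circ\psi$, where $F$ is a polynomial automorphism of $\CC^{n+d}$ that commutes with the semisimple part $S$ of $dF_0$.
\item[(3)] $S=(S',S'')\in GL_n(\CC)\times GL_d(\RR)$, and
$$
P(S'z,\overline{S'z},S''u)=S''P(z,\bar z,u).
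$$
In other words, only extended resonances occur in $P$. The degrees of $P$ and $F$ are at most $\kappa(f)$.
\item[(4)] Any other $\cC^s$ CR embedding $(M,p)\to(\CC^{n+d},0)$ satisfying \textup{(2)} equals $G\circ\psi$, where $G$ is a polynomial automorphism intertwining the two semisimple parts.
\end{itemize}
\end{thm}

Conversely, the weighted dilations are CR contractions of every $M_P$ as in (1). Thus these models are exactly the $\cC^\infty$ CR germs that admit a $\cC^\infty$ CR contraction.

\subsection{An example}
When $d=1$, homogeneity prevents $P$ from depending on $\re w$. In higher codimension this dependence cannot always be removed. Consider
$$
\im w_1=|z_1|^2,\qquad \im w_2=(\re w_1)\,|z_2|^2
$$
in $\CC^4$, with weights $1,1,2,4$ for $z_1,z_2,w_1,w_2$. With $u=\re w$, the $(1,0)$ fields are spanned by
$$
L_1=\partial_{z_1}+i\bar z_1\partial_{u_1}-\bar z_1|z_2|^2\partial_{u_2},\qquad
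L_2=\partial_{z_2}+iu_1\bar z_2\partial_{u_2}.
$$
We have $[L_1,\bar L_1]=-2i\partial_{u_1}$, $[L_2,\bar L_2]=-2iu_1\partial_{u_2}$ and $[L_2,\bar L_1]=-2z_1\bar z_2\partial_{u_2}$. So the germ is of finite bracket type, and its Levi form has a kernel exactly on the set $\{u_1=0,\ z_1z_2=0\}$.

If the germ were equivalent to a graph $\im w=\phi(z,\bar z)$, then the translations in $\re w$ would show that this set contains a surface through $0$ complementary to $H_0$. That is impossible, because $du_1$ vanishes on both $H_0$ and such a surface.

\section{Applications and Remarks}

\subsection{Earlier results, and the basin of attraction}
The case $d=1$, $s=\infty$ of Theorem \ref{main}(1)--(3) is the main theorem of \cite{KY}. Embedded hypersurfaces had been treated by K.-T. Kim and S.-Y. Kim \cite{KK} under further hypotheses. The strongly pseudoconvex case is covered by Schoen's work \cite{Sch}.

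In higher codimension, the closest result we know is Stepanova's criterion \cite{Step}. It concerns embedded real analytic germs that are holomorphically nondegenerate and of finite type. It characterizes the models among them by, for example, an infinitesimal automorphism whose leading term is the grading field. Theorem \ref{main} needs a single map and none of these assumptions. For the analogous problem on complex singularities, see \cite{Mor}.

Joo and Lee \cite{JL} classified the strongly pseudoconvex \emph{almost} CR manifolds with a contraction. Theorem \ref{bundle}(1) uses no integrability. It therefore shows that every almost CR structure with a contraction is polynomial, whatever its Levi form and codimension.

Suppose that $f$ in Theorem \ref{main} is a global CR automorphism of a manifold $M$. Then the basin of attraction of $p$ is CR equivalent to the whole of $M_P$. Indeed, $F$ commutes with the dilations, so it preserves $M_P$ and its iterates tend to $0$ at every point. The maps $F^{-j}\circ\psi\circ f^j$ then fit together to give the equivalence.

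\subsection{On the smoothness hypothesis}\label{sharp}
The inequality $s>\kappa(f)$ cannot be relaxed to $s\ge\kappa(f)$.

\begin{prop}
For every $\kappa>1$ there is a hypersurface germ of class $\cC^\kappa$ in $\CC^2$ that is invariant under a linear contraction $f$ with $\kappa(f)=\kappa$, and is not $\cC^1$ CR equivalent to any real analytic germ.
\end{prop}

\begin{proof}
Let $\chi$ be a smooth real function of period $1$ that vanishes on an interval but not identically. Put
$$
\phi(z)=|z|^\kappa\chi(\log_2|z|),\qquad M=\{\im w=\phi(z)\},
$$
and let $f(z,w)=(z/2,2^{-\kappa}w)$. Since $|D^j\phi|\le C_j|z|^{\kappa-j}$, the hypersurface is $\cC^\kappa$.

Every punctured disc about $0$ contains open sets on which $\phi=0$. As $\phi$ does not vanish identically there, it is not harmonic there. So every neighborhood of $0$ in $M$ contains an open piece foliated by complex curves, and also points through which no complex curve in $M$ passes. Both properties are preserved by $\cC^1$ CR diffeomorphisms. They cannot both hold on a connected real analytic hypersurface in $\CC^2$, since the first makes its Levi form vanish identically.
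\end{proof}

Even embeddability needs smoothness that grows linearly with $\kappa$. The construction adapts Hill's way of producing nonembeddable structures from Lewy's equation \cite{Hill}.

\begin{prop}
Let $\beta>1$ be a real number that is not an even integer, and let $\kappa=2\beta+2$. There is a $7$-dimensional CR germ of hypersurface type and class $\cC^{\kappa/2}$ that has a CR contraction $f$ with $\kappa(f)=\kappa$, but no $\cC^1$ CR embedding.
\end{prop}

\begin{proof}
On $\CC\times\RR\times\CC^2$, with coordinates $(z,t,\zeta_1,\zeta_2)$, put $L=\partial_{\bar z}-iz\partial_t$. Let $\LL$ be spanned by the commuting fields
$$
L+|t|^\beta\zeta_1\partial_{\zeta_2},\qquad \partial_{\bar\zeta_1},\qquad \partial_{\bar\zeta_2}.
$$
This CR structure is of class $\cC^{\beta+1}$. For $0<a<1$ it is preserved by the map $f=(az,a^2t,a\zeta_1,a^{\kappa}\zeta_2)$.

Let $h$ be a $\cC^1$ CR function near $0$. It is holomorphic in $\zeta$, so the functions $h_j=\partial_{\zeta_j}h|_{\zeta=0}$ are $\cC^1$ by Cauchy's formula. They satisfy
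$$
Lh_1+|t|^\beta h_2=0,\qquad Lh_2=0 .
$$
If $h_2(0)\ne0$, then $g=-h_1/h_2$ solves $Lg=|t|^\beta$ near $0$. By Lewy's theorem \cite{Lewy}, a real continuous function of $t$ that equals $Lg$ near $0$ for some $g\in\cC^1$ is real analytic near $0$. Hence $h_2(0)=0$. So the differential at $0$ of every CR function vanishes on the $\zeta_2$-plane.
\end{proof}

\subsection{Contraction along the complex tangent space}\label{horizontal}
In the rest of this section, $M$ and $f$ are $\cC^\infty$. Recall that $M$ is \emph{minimal} at $p$ if no submanifold of smaller dimension through $p$ has $H$ contained in its tangent bundle.

\begin{prop}\label{hor}
Let $M$ be minimal at $p$, and let $f$ be a germ of CR diffeomorphism fixing $p$. If the eigenvalues of $df_p|_{H_p}$ lie in the open unit disc, then $f$ is a contraction. In particular, Theorem \ref{main} applies.
\end{prop}

\begin{proof}
Let $W$ be the local stable manifold associated with the eigenvalues of modulus less than $1$ (see \cite{Shub}). Take $x\in W$ and $v\in H_x$. Since $f^j(x)\to p$, we have $|df^jv|\le Ca^j$ for some $a<1$.

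The eigenvalues of $df_p$ on $T_pM/T_pW$ have modulus at least $1$. So if $v\notin T_xW$, then for each $\varepsilon>0$ the class of $df^jv$ modulo $TW$ has norm at least $c_\varepsilon(1-\varepsilon)^j$, with $c_\varepsilon>0$. This contradicts the first estimate. Hence $H|_W\subset TW$, and minimality gives $\dim W=\dim M$.
\end{proof}

\subsection{Attraction versus contraction}\label{attraction}
Call a germ of diffeomorphism $f$ fixing $p$ \emph{attracting} if its iterates are defined on a fixed neighborhood of $p$ and converge there uniformly to $p$. Then $p$ has arbitrarily small neighborhoods $U$ with $f(U)\subset U$. By the unstable manifold theorem, $df_p$ has no eigenvalue of modulus greater than $1$.

Kim and Yoccoz observe that pointwise attraction does not imply contraction. In general, uniform attraction does not either. The submanifold
\begin{equation}\label{flat}
\im w_1=0,\qquad \im w_2=e^{-1/(\re w_1)^2}|z|^2
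\end{equation}
of $\CC^3$ admits the attracting CR diffeomorphism
$$
(z,w_1,w_2)\mapsto\Big(\frac z2,\ \frac{w_1}{\sqrt{1+w_1^2}},\ \frac{w_2}{4e}\Big).
$$
Its Levi form vanishes to infinite order at $0$ but not identically, so it is not equivalent to any $M_P$. This example also shows that Proposition \ref{hor} needs minimality.

Let $M\subset\CC^N$, $N\ge2$, be a pseudoconvex hypersurface with pseudoconvex side $\Omega$. Call $p$ a \emph{peak point} if, in some neighborhood of $p$, there is a function $\varphi$ that is continuous on $\overline\Omega$, plurisubharmonic on $\Omega$, zero at $p$ and negative elsewhere. Every point of finite D'Angelo type is a peak point \cite{Cat,Sib}.

\begin{thm}\label{attr}
Let $f$ be an attracting CR diffeomorphism of a $\cC^\infty$ CR germ $(M,p)$. Then $f$ is a contraction, so that Theorem \ref{main} applies, in each of the following cases:
\begin{itemize}
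\item[(a)] the eigenvalues of $df_p$ on $T_pM/H_p$ lie in the open unit disc;
\item[(b)] $M$ is a pseudoconvex hypersurface in $\CC^N$ and $p$ is a peak point.
\end{itemize}
In case \textup{(b)}, $M$ is of finite D'Angelo type at $p$.
\end{thm}

Part (b) makes no assumption on $df_p$. A related global result, for automorphisms of bounded domains of finite type, is due to S.-Y. Kim \cite{Kim}. The comparison argument below is of the Hopf lemma type familiar from boundary regularity of holomorphic maps, as in \cite{DF}.

\begin{proof}[Proof of \textup{(a)}]
Let $E^c\subset T_pM$ be the spectral subspace for the eigenvalues of modulus $1$. By hypothesis $E^c\subset H_p$. Suppose that $E^c\neq\{0\}$, and let $W$ be a local center manifold of class $\cC^4$ (see \cite{Shub}). Intersecting $W$ with a small forward invariant neighborhood, we may assume that $f(W)\subset W$.

Choose a complement of $TW$ in $TM|_W$. Along $W$ we then have
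$$
df^j=\begin{pmatrix}R_j&Q_j\\0&D_j\end{pmatrix}.
$$
There is $a<1$ such that, for any $\varepsilon>0$, suitable norms and a small enough $W$ give $\|R_1^{\pm1}\|\le1+\varepsilon$ and $\|D_1\|\le a$. Note that
$$
R_{j+1}^{-1}Q_{j+1}-R_j^{-1}Q_j=R_{j+1}^{-1}(Q_1\circ f^j)D_j .
$$
By the chain rule, the $\cC^2$ norm of the right side is $O(a^j(1+\varepsilon)^{Cj})$, with $C$ an absolute constant. For small $\varepsilon$, the maps $(\mathrm{id},R_j^{-1}Q_j)$ therefore converge to a $\cC^2$ projection $\pi:TM|_W\to TW$ that commutes with $df$.

If $\pi v=0$, then $|df^jv|=O(a^j)$. If $\pi v\neq0$, then $|df^jv|\ge c(1+\varepsilon)^{-j}$ with $c>0$. Since $J$ commutes with $df$ on $H$, it follows that $H\cap\ker\pi$ is $J$-invariant. Also $\pi|_H$ is onto near $p$, because $E^c\subset H_p$. Hence the relation $J^c\pi=\pi J$ on $H$ defines a $\cC^2$ almost complex structure $J^c$ on $W$, and $f|_W$ is $J^c$-holomorphic.

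We use two facts about such a structure \cite{Sik}. Every small vector $v\in T_pW$ is the derivative at the center of a $J^c$-holomorphic disc $\gamma$ through $p$. Uniform convergence of $J^c$-holomorphic discs implies local $\cC^1$ convergence. Since $f^j\circ\gamma\to p$ uniformly, we obtain $df_p^jv\to0$ for all $v\in E^c$. This contradicts the definition of $E^c$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $p=0$, and let $\mu$ be the eigenvalue of $df_0$ on $T_0M/H_0$. By (a), it is enough to show that $|\mu|<1$.

\smallskip
\emph{Step 1: extension of the iterates.}
The hypersurface contains no nonconstant holomorphic disc centered at $0$. To see this, translate such a disc into $\Omega$, apply the submean inequality to $\varphi$, and let the translation tend to zero.

Tr\'epreau's theorem \cite{Tre} therefore applies, and by pseudoconvexity the side of extension is $\Omega$. For each neighborhood $U$ of $0$ in $M$, there is a ball $B_0$ about $0$ such that every smooth CR function $u$ on $U$ extends holomorphically to $\Omega\cap B_0$, smoothly up to $M$ (see also \cite[Chapters VII--VIII]{BER}). We take $\Omega\cap B_0$ connected. The extension is bounded by $\sup_U|u|$, because $1/(u-c)$ also extends when $|c|>\sup_U|u|$.

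Let $F$ be the extension of $f$. Its differential at $0$ is complex linear and invertible, so $F$ is the restriction of a diffeomorphism defined on a small polydisc $V$ about $0$. It maps $\Omega\cap V$ into $\Omega$. Otherwise the Levi form would be semidefinite with both signs, and $M$ would be Levi flat near $0$.

Let $\delta$ be a smooth defining function of $M$ that is positive on $\Omega$. Then $(\delta\circ F)/\delta$ is continuous up to $M$, and its value at $0$ is $\mu$. In particular $\mu>0$. Shrinking $V$, we may assume that $\varphi$ is defined on $\overline\Omega\cap V$ and that $h=e^{K\delta}-1$ is subharmonic on $V$ for some large $K$.

Choose a forward invariant $U\Subset V$ on which $f^j\to0$ uniformly. The extensions $F_j$ of $f^j$ to $\Omega\cap B_0$ take values in a compact subset of $V$ and tend uniformly to $0$. If $F_j$ takes values in $\Omega$, then $F\circ F_j$ is holomorphic and has the boundary values of $F_{j+1}$. It therefore equals $F_{j+1}$, which takes values in $\Omega$ in turn. By induction, $F_j=F^j$ for all $j$.

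\smallskip
\emph{Step 2: exponential decay of $\delta$.}
Take a smaller concentric ball $B_1$, and put $W=\Omega\cap B_1$ and $\Gamma=\overline\Omega\cap\partial B_1$. Multiply $\varphi$ by a constant so that $\varphi\le-2$ on $\Gamma$. Choose $\ell$ with
$$
F^\ell(\overline W)\subset\overline W\cap\{\varphi\ge-1\},
$$
and set $a_j=\max_{\overline W}h\circ F^j$. The function
$$
h+\tfrac12a_j\,\varphi\circ F^{-j}
$$
is subharmonic on the open set $F^j(W)$ and continuous on its closure. The boundary of that set lies in $M\cup F^j(\Gamma)$, and the function is nonpositive on both parts. Hence it is nonpositive throughout. Evaluating it on $F^{j+\ell}(\overline W)$ gives $a_{j+\ell}\le a_j/2$.

For $q\in W$ we conclude that $\delta(F^jq)=O(2^{-j/\ell})$. On the other hand, $\delta(F^{j+1}q)/\delta(F^jq)\to\mu$. Thus $\mu\le2^{-1/\ell}<1$.

\smallskip
\emph{Step 3: the type.}
By Theorem \ref{main}, $M$ is smoothly CR equivalent to a model $M_P$, and the two germs have the same type. The model contains no complex curve through $0$, since $M$ contains none. A real analytic hypersurface with this property is of finite type at $0$ \cite{DA}.
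\end{proof}

\subsection{A remaining question}
Example \eqref{flat} is not minimal. It is natural to ask whether \emph{every} attracting CR diffeomorphism of a minimal $\cC^\infty$ germ is a contraction. We have not been able to decide this. Theorem \ref{attr}(a) reduces the question to the eigenvalues on $T_pM/H_p$, and Theorem \ref{attr}(b) answers it at peak points of pseudoconvex hypersurfaces.

\section{Appendix: The pull-back operator of a contraction}

We keep the notation of \S\ref{setup}.

\subsection{An estimate}
The following bound is a form of Sternberg's estimate; compare \cite{Ste,KR}.

\begin{lem}\label{est}
For $X=X^0$ and $X=X^1$ there is a constant $C$ such that $\|T^ju\|\le Cr^{js}\|u\|$ for all $u\in X_\flat$ and $j\ge0$.
\end{lem}

\begin{proof}
We first show that $\|f^j\|_{\cC^s(B)}\le Cr^j$. We have $\|Df^j\|\le r^j$ on $B$. For $2\le l\le k$, the chain rule gives
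$$
D^lf^{j+1}=(Df\circ f^j)\,D^lf^j+\cdots,
$$
where each omitted term contains at least two derivatives of $f^j$ of order less than $l$. By induction on $l$, the numbers $b_j=\sup_B\|D^lf^j\|$ satisfy $b_{j+1}\le rb_j+Cr^{2j}$. Hence $b_j=O(r^j)$.

Now let $b_j$ be the $\alpha$-H\"older seminorm of $D^kf^j$. The seminorm of $D^if\circ f^j$ is $O(r^{j\alpha})$ for $i\le k$. The same formula therefore gives $b_{j+1}\le rb_j+Cr^{(1+\alpha)j}$, and again $b_j=O(r^j)$.

Thus the maps $g_j=r^{-j}f^j:B\to B$ are bounded in $\cC^s$. For $u\in X^0_\flat$, put $u_j(y)=r^{-js}u(r^jy)$. Taylor's formula gives $\|u_j\|\le C\|u\|$, and
$$
T^ju=r^{js}\,u_j\circ g_j .
$$
For $\omega=\sum a_i\,dy_i\in X^1_\flat$, put $\omega_j=\sum r^{-j(s-1)}a_i(r^jy)\,dy_i$. Then $\|\omega_j\|\le C\|\omega\|$, and $T^j\omega=r^{js}g_j^*\omega_j$. Both estimates follow.
\end{proof}

\subsection{Proof of Lemma \ref{proj}}
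The subspace $X_\flat$ is closed, $T$-invariant and of finite codimension. By Lemma \ref{est}, the spectrum of $T|_{X_\flat}$ lies in the disc $\{|\zeta|\le r^s\}$. An operator that is invertible on $X_\flat$ and on $X/X_\flat$ is invertible on $X$. So the spectrum of $T$ lies in the union $\Sigma$ of this disc and a finite set.

Since $|\sigma|\ge\tau>r^s$, we may define the Riesz projection
$$
\Pi_\sigma=\frac1{2\pi i}\oint(\zeta-T)^{-1}\,d\zeta
$$
by integrating over a small circle about $\sigma$. It fixes the elements with multiplier $\sigma$ and annihilates those with another multiplier. It also annihilates $X_\flat$, because the resolvent of $T|_{X_\flat}$ is holomorphic inside the circle. This gives (a).

On the finite dimensional space $X/X_\flat$, the operator $\Pi_\sigma$ induces the projection onto the generalized $\sigma$-eigenspace. Hence, for large $N$, the element $(T-\sigma)^N\Pi_\sigma u$ lies in $X_\flat$. It also lies in the range of $\Pi_\sigma$, so it is zero. Thus the range consists exactly of the elements with multiplier $\sigma$.

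The set $\Sigma\cup\{\sigma\}$ has a neighborhood that is a finite union of disjoint closed discs, one of which meets the set only in $\sigma$. By Runge's theorem, the characteristic function of that disc is a uniform limit of polynomials on this neighborhood. So $\Pi_\sigma$ is a limit of polynomials in $T$ in the operator norm, which gives (b).

Finally, $\ev\circ T=A\circ\ev$ shows that $\ev\circ\Pi_\sigma$ is $\ev$ followed by the spectral projection of $A$ onto $E_\sigma$. This gives (c). \qed

\end{document}
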